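\documentclass[reqno,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\def\ud{\mathrm{d}}
\def\naturals{\mathbb{N}}
\def\pp{\mathsf{P}}
\def\ee{\mathsf{E}}
\def\ff{\mathsf{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]

\title{\textbf{A short proof of the optimal Kolmogorov rate\\ in de Finetti's representation theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics subject classification.} 60F05, 60G09, 41A36.}
\footnotetext{\emph{Key words and phrases.} Beta distribution, de Finetti's theorem,
Hausdorff moment problem, Kolmogorov distance, order statistics.}}

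\begin{abstract}
The frequency of successes in the first $n$ terms of an exchangeable Bernoulli sequence
converges in law to the de Finetti measure. Dolera and Favaro proved, by Edgeworth
expansions, that the Kolmogorov distance is $O(1/n)$ if this measure has a density $f$ with
$[\theta(1-\theta)]^{\gamma}f'(\theta)$ bounded for some $\gamma\in(0,1)$. We prove their
theorem in less than a page, from Taylor's formula and the first two moments of a uniform
order statistic. The bound is explicit, is attained by the uniform prior, and also holds for
$\gamma=1$ when $f$ is bounded. We show that this last condition is necessary for the rate
$1/n$, apart from possible atoms at $0$ and $1$.
\end{abstract}


\section{Introduction}

This paper concerns the speed of convergence in the law of large numbers for exchangeable
events. Let $\{X_n\}_{n\geq1}$ be a sequence of $\{0,1\}$-valued random variables (r.v.'s)
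whose law is invariant under finite permutations of the indices, and put
$S_n:=X_1+\dots+X_n$. By the theorems of de Finetti \cite{deFin30,deFin33}, $S_n/n$ converges
almost surely to a r.v.\ $Y$ with values in $[0,1]$ and, given $Y$, the $X_i$'s are independent
with success probability $Y$. We write $\mu$ for the law of $Y$, called the de Finetti measure
or prior, and $\mu_n$ for the law of $S_n/n$. Their distribution functions are $\ff$ and
$\ff_n$, and their Kolmogorov distance is
$$
\ud_K(\mu_n;\mu):=\sup_{x\in[0,1]}|\ff_n(x)-\ff(x)|\ .
$$

Let $\|\cdot\|_\infty$ be the essential supremum norm on $(0,1)$. For a density $f$ whose
distributional derivative $f'$ is a function on $(0,1)$, set
$$
|f|_{1,\gamma}:=\|w^{\gamma}f'\|_\infty\ ,\qquad\text{where } w(\theta):=\theta(1-\theta)\ .
$$
The main theorem of Dolera and Favaro \cite[Theorem 1.1]{DF} says that, if $\mu$ has a density
$f$ with $|f|_{1,\gamma}<\infty$ for some $\gamma\in(0,1)$, then
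$\ud_K(\mu_n;\mu)\leq C(\mu)/n$ for every $n$, where $\mu$ enters the constant only through
$\|f\|_\infty$ and $|f|_{1,\gamma}$. Under this hypothesis $f'$ is integrable, so $f$ is
automatically bounded. Their theorem is therefore contained in the following statement.

\begin{thm}\label{thm:main}
Let $\mu$ have a bounded density $f$ with $|f|_{1,\gamma}<\infty$ for some $\gamma\in(0,1]$.
Then, for every $n\in\naturals$,
\begin{equation}\label{eq:main}
\ud_K(\mu_n;\mu)\ \leq\ \frac{\|f\|_\infty}{n+1}+\frac{|f|_{1,1}}{n+2}
\ \leq\ \frac{\|f\|_\infty+4^{\gamma-1}|f|_{1,\gamma}}{n}\ .
\end{equation}
\end{thm}

For the uniform prior $\ff_n(0)=1/(n+1)$, so the first inequality is an equality for every $n$.
The endpoint $\gamma=1$ admits priors that are not covered in \cite{DF}. An example is
$f(\theta)=\frac23(2+\sin\log\theta)$, which has no limit at $0$.

The corresponding question for the weaker Wasserstein distance $\int_0^1|\ff_n-\ff|\,\ud x$ was
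treated by Goldstein and Reinert \cite{GR}, who found the rate $1/n$ for beta priors by Stein's
method. Mijoule, Peccati and Swan \cite{MPS} extended this rate to smooth densities with $wf'$
integrable. They also proved the lower bound $\ee[w(Y)]/n$, which shows that the order in
\eqref{eq:main} cannot be improved. Janson \cite{Janson} determined the rates for P\'olya urns
in several metrics, including $\ud_K$. Since $\ff_n$ depends only on the first $n$ moments of
$\mu$, a bound on $\ud_K(\mu_n;\mu)$ is also an error bound for an inversion formula in the
Hausdorff moment problem. In that setting Mnatsakanov \cite[Theorem 2]{Mna} obtained the rate
$1/n$ by a direct argument, under the stronger assumption that $f'$ is bounded.

The only earlier proof known to us under the weighted assumption is the one in \cite{DF}. It
conditions on $Y$ and approximates the binomial law by a lattice Edgeworth expansion. This
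requires Fourier estimates with explicit dependence on the success probability, a separate
treatment of the regions near $0$ and $1$, and a reduction to densities that vanish at both
endpoints. None of these steps is needed below. We write $\ff_n(x)=\ee[\ff(B)]$ for a beta
r.v.\ $B$ and expand $\ff$ around the mean $m$ of $B$. The linear term has expectation zero.
The remainder is at most $|f|_{1,1}(B-m)^2/w(m)$, while the variance of $B$ is exactly
$w(m)/(n+2)$. The two factors $w(m)$ cancel, however close $x$ is to the boundary.

Both ingredients are classical, and our contribution is to observe that together they give the
theorem. The beta representation of $\ff_n$ is used by Mnatsakanov \cite{Mna}, whose approach
is the closest to ours, and it serves for auxiliary estimates in \cite{DF}. The weighted bound
on the Taylor remainder is a standard device for Bernstein-type operators; see Ditzian and
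Totik \cite[Chapter 9]{DT}. In that language, $\ee[\ff(B)]$ is a value of a beta operator of
the kind studied by Lupa\c{s} \cite{Lupas}. On the half-line, related
approximation-theoretic methods were applied to distribution functions by Adell and de la Cal
\cite{AdC} and by Sang\"uesa \cite{Sang}. We include the proofs of both ingredients.

The next proposition, which plays no role in the proof of Theorem \ref{thm:main}, shows that
this argument reaches every prior for which the rate is $1/n$. Atoms at $0$ and $1$ cancel in
$\mu_n-\mu$, so nothing is lost by excluding them.

\begin{prp}\label{prp:converse}
Suppose that $\mu(\{0,1\})=0$ and that $L:=\liminf_{n\to\infty}n\,\ud_K(\mu_n;\mu)$ is finite.
Then $\mu$ has a density $f$ with $\|f\|_\infty\leq4L$ and $|f|_{1,1}\leq4L$.
\end{prp}

Combining the two statements gives a characterization.

\begin{cor}\label{cor:iff}
If $\mu(\{0,1\})=0$, then $\ud_K(\mu_n;\mu)=O(1/n)$ if and only if $\mu$ has a density $f$ such
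that $f(\theta)$ and $\theta(1-\theta)f'(\theta)$ are both essentially bounded.
\end{cor}

For instance, the beta density with parameters $(a,b)$ satisfies
$wf'=[(a-1)(1-\theta)-(b-1)\theta]f$. It has the rate $1/n$ exactly when it is bounded, that is,
when $a,b\geq1$, in agreement with \cite{DF,Janson}.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Proposition
\ref{prp:converse} is proved in the appendix.


\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two lemmas. The first is the beta representation, which holds for any prior.

\begin{lem}\label{lm:beta}
For $n\in\naturals$ and $x\in[0,1)$ there is a r.v.\ $B$ with values in $(0,1)$ such that, with
$m:=\ee[B]$,
\begin{equation}\label{eq:beta}
\ff_n(x)=\ee[\ff(B)]\ ,\qquad \ee[(B-m)^2]=\frac{w(m)}{n+2}\ ,\qquad |m-x|\leq\frac1{n+1}\ .
\end{equation}
\end{lem}

\begin{proof}
Let $U_1,\dots,U_n$ be independent uniform r.v.'s on $(0,1)$, independent of $Y$. Put
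$k:=\lfloor nx\rfloor$ and let $B$ be the $(k+1)$-th smallest of the $U_i$'s. The number of
indices $i$ with $U_i<Y$ has the law of $S_n$, and it is at most $k$ if and only if $Y\leq B$.
Hence $\ff_n(x)=\pp[Y\leq B]=\ee[\ff(B)]$. The order statistic $B$ has the beta density
$n\binom{n-1}{k}y^k(1-y)^{n-k-1}$, with mean $m=\frac{k+1}{n+1}$ and variance
$\frac{m(1-m)}{n+2}$. Finally, $(n+1)(m-x)=(k+1-nx)-x$ is a difference of two numbers in
$[0,1]$.
\end{proof}

Now let $f$ be as in the theorem. Since $w\leq1/4$, we have
$|f|_{1,1}\leq4^{\gamma-1}|f|_{1,\gamma}<\infty$, which gives the second inequality in
\eqref{eq:main}. Moreover, $f'$ is essentially bounded on compact subsets of $(0,1)$, so we may
take $f$ to be locally Lipschitz on $(0,1)$.

\begin{lem}\label{lm:taylor}
For all $m,y\in(0,1)$,
\begin{equation}\label{eq:taylor}
|\ff(y)-\ff(m)-f(m)(y-m)|\ \leq\ |f|_{1,1}\,\frac{(y-m)^2}{w(m)}\ .
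\end{equation}
\end{lem}

\begin{proof}
Assume $y\neq m$ and put $\theta_s:=(1-s)m+sy$ for $s\in[0,1]$. As $w$ is concave and
nonnegative, $w(\theta_s)\geq(1-s)w(m)$. By Taylor's formula, the left-hand side of
\eqref{eq:taylor} equals
\[
(y-m)^2\Big|\int_0^1(1-s)f'(\theta_s)\,\ud s\Big|
\ \leq\ |f|_{1,1}(y-m)^2\int_0^1\frac{1-s}{w(\theta_s)}\,\ud s
\ \leq\ |f|_{1,1}\,\frac{(y-m)^2}{w(m)}\ .\qedhere
\]
\end{proof}

To prove the first inequality in \eqref{eq:main}, fix $x\in[0,1)$ and take $B$ and $m$ from
Lemma \ref{lm:beta}. Since $\ee[B-m]=0$,
$$
\ff_n(x)-\ff(x)=\big[\ff(m)-\ff(x)\big]+\ee\big[\ff(B)-\ff(m)-f(m)(B-m)\big]\ .
$$
By \eqref{eq:taylor} and \eqref{eq:beta},
$$
|\ff_n(x)-\ff(x)|\ \leq\ \|f\|_\infty|m-x|+|f|_{1,1}\,\frac{\ee[(B-m)^2]}{w(m)}
\ \leq\ \frac{\|f\|_\infty}{n+1}+\frac{|f|_{1,1}}{n+2}\ .
$$
As $\ff_n(1)=\ff(1)=1$, the theorem is proved. \qed


\appendix
\section*{Appendix}
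\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Proof of Proposition \ref{prp:converse}}

We test $\mu_n-\mu$ against smooth functions and use Voronovskaya's asymptotic formula. This is
a classical route to saturation theorems; for the case of Bernstein polynomials, see DeVore and
Lorentz \cite[Chapter 10]{DL}.

Let $\varphi\in\mathrm{C}_c^\infty(0,1)$ and $\psi(x):=\int_0^x\varphi(t)\,\ud t$. By Fubini's
theorem,
\begin{equation}\label{eq:fubini}
\big|\ee[\psi(S_n/n)-\psi(Y)]\big|=\Big|\int_0^1\varphi\,(\ff-\ff_n)\,\ud x\Big|
\leq\ud_K(\mu_n;\mu)\int_0^1|\varphi|\,\ud x\ .
\end{equation}
Given $Y$, the r.v.\ $S_n/n-Y$ has mean $0$, variance $w(Y)/n$ and fourth moment
$n^{-3}w(Y)[1+3(n-2)w(Y)]\leq n^{-2}$. Its third absolute moment is thus at most $n^{-3/2}$, and
Taylor's formula gives
$$
n\,\ee[\psi(S_n/n)-\psi(Y)]=\frac12\int_0^1\varphi'\,w\,\ud\mu+O(n^{-1/2})\ .
$$
Multiplying \eqref{eq:fubini} by $n$ and taking the lower limit, we obtain
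$$
\Big|\int_0^1\varphi'\,w\,\ud\mu\Big|\leq2L\int_0^1|\varphi|\,\ud x
\qquad\text{for all }\varphi\in\mathrm{C}_c^\infty(0,1)\ .
$$
By the duality between $\mathrm{L}^1$ and $\mathrm{L}^\infty$, the distributional derivative of
the measure $w\,\ud\mu$ on $(0,1)$ is a function bounded in absolute value by $2L$. Hence
$w\,\ud\mu=g\,\ud\theta$ for a function $g\geq0$ that is $2L$-Lipschitz on $[0,1]$. Since
$\mu(\{0,1\})=0$, the prior has the density $f=g/w$.

The integrability of $f$ forces $g(0)=g(1)=0$, so $g(\theta)\leq2L\min\{\theta,1-\theta\}$ and
$$
f(\theta)\leq\frac{2L}{\max\{\theta,1-\theta\}}\leq4L\ .
$$
Because $|1-2\theta|\leq\max\{\theta,1-\theta\}$, the same bound gives
$|1-2\theta|f(\theta)\leq2L$. Therefore $|wf'|=|g'-(1-2\theta)f|\leq4L$ almost everywhere. \qed


\end{document}
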